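\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oc}{\mathrm{1c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[The scattering map determines the potential]{The scattering map of the time-dependent Schr\"odinger equation determines the potential for every non-trapping metric}
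\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger equations whose metric and potential differ from the free ones only in a compact subset of spacetime. We show that the scattering map determines the potential for every non-trapping family of metrics, in every dimension. The potential may be complex, and the map need only be known on arbitrarily small open sets of incoming and outgoing frequencies. Earlier results for time-dependent potentials on curved spaces invert the geodesic X-ray transform, and so assume convexity or the absence of conjugate points. Our proof does not use the injectivity of that transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting and the main results}

This article is about recovering a time-dependent potential from scattering data on a curved space. On $\R_t\times\R^n_x$ consider
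\[
P_j=D_t+\Delta_{g(t)}+V_j(t,x),\qquad j=1,2 .
\]
Here $D=-i\partial$, the operator $\Delta_{g(t)}\ge0$ is the Laplacian of a smooth family of Riemannian metrics, and the $V_j$ are smooth and complex-valued. Write $g_0$ for the Euclidean metric, $\Delta_0$ for its Laplacian, and $B_r$ for the open ball of radius $r$ about the origin. We make two standing assumptions.
\begin{itemize}
\item The supports of $g-g_0$, $V_1$, $V_2$ are compact subsets of $(-T,T)\times B$, where $B=B_R$.
\item Each $g(t)$ is non-trapping: every geodesic leaves every compact set.
\end{itemize}
A solution $u\in C(\R;L^2)$ of $P_ju=0$ equals $e^{-it\Delta_0}u_\pm$ for $\pm t\ge T$. Its incoming and outgoing profiles are the Fourier transforms $\phi_\pm=\hat u_\pm$, so that $u\sim(4\pi it)^{-n/2}e^{i|x|^2/4t}\phi_\pm(x/2t)$ as $t\to\pm\infty$. The \emph{scattering map} is
\[
S_j:\phi_-\mapsto\phi_+ .
\]

Jia \cite[Theorem~1.1]{Jia} proved that $V_1=V_2$ if $S_1-S_2$ is compact from $L^2$ to the 1-cusp Sobolev space $H^{k,1}_{\oc}$, provided that $n\ge3$, the potentials are real, and $g(t)$ admits a strictly convex function. Under these three conditions, therefore, the scattering map determines the potential. Our main result is that it does so without any of them.

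\begin{thm}\label{thm:main}
Let $n\ge1$, and let $\Omega_-,\Omega_+\subset\R^n$ be non-empty open sets. If $S_1\phi=S_2\phi$ on $\Omega_+$ for all $\phi\in C_c^\infty(\Omega_-)$, then $V_1=V_2$. In particular, $S_1=S_2$ implies $V_1=V_2$.
\end{thm}

We also extend the compactness statement itself. The definition of $H^{k,r}_{\oc}$ is recalled in Section~\ref{sec:leading}.

\begin{thm}\label{thm:compact}
Let $n\ge2$, and suppose that $S_1-S_2:L^2(\R^n)\to H^{k,1}_{\oc}(\R^n)$ is compact for some $k\in\R$. Then, for every $t$, the integral of $(V_1-V_2)(t,\cdot)$ over each geodesic of $g(t)$ vanishes. Consequently $V_1=V_2$ if, for a dense set of $t$, either $(\overline B,g(t))$ is simple, or $n\ge3$ and $(\overline B,g(t))$ admits a smooth strictly convex function.
\end{thm}

\begin{remark}
Theorem~\ref{thm:compact} contains \cite[Theorem~1.1]{Jia}. The integrals here carry no weight. This is why we recover the imaginary part of the potential, which is left undetermined in the final remark of \cite{Jia}.
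\end{remark}

\begin{remark}
Theorem~\ref{thm:main} uses exact values of the scattering map, and not only its leading behaviour at high frequency. We do not know whether compactness alone forces $V_1=V_2$ for every non-trapping metric when $n\ge2$. By Theorem~\ref{thm:compact} this would follow from the injectivity of the X-ray transform on all non-trapping balls with strictly convex boundary, which to our knowledge is open.
\end{remark}

\subsection{Strategy of the proof}

Put $f=V_1-V_2$. In Section~\ref{sec:kernel} we show that equality of the scattering maps produces operators $K(t)$ with compactly supported kernel and $P_2K-KP_1=f$. The bicharacteristics of this equation are pairs of geodesics. Testing it against a wave packet shows that a wave packet coefficient of $f$ at one crossing of a pair must be cancelled by coefficients at the other crossings. We call these other crossings \emph{echoes}. Conjugate points are the echoes of infinitesimally close pairs.

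Suppose that $f\neq0$. In Section~\ref{sec:norm} we select the largest weighted coefficient of $e^{-\lambda t}f$, with $\lambda\to\infty$. Section~\ref{sec:echo} bounds this coefficient by its echoes. In Section~\ref{sec:proof} we choose a pair whose echoes are too small to cancel it. There are four regimes.
\begin{enumerate}
\item If the time frequency is large, we use two nearby geodesics with different speeds. They have no echo.
\item If the time frequency is small and the spatial frequency is at least of order $\lambda$, we send two particles in opposite directions along one geodesic. Since no geodesic is closed, all echoes have strictly lower frequency, and the weight suppresses them.
\item If the time frequency is small and the spatial frequency is large but small compared with $\lambda$, we use nearby geodesics with speed $\lambda/\sigma$. The factor $e^{\lambda t}$ then acts as an attenuation of strength $\sigma$, and $\sigma$ is ours to choose. A weight that is convex along the geodesic flow makes one crossing dominate.
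\item If the spatial frequency is bounded, we pass to the classical limit. Varying the speed gives all moments of the limit along each geodesic.
\end{enumerate}
Dimension one has a separate short proof. Theorem~\ref{thm:compact} is proved in Section~\ref{sec:leading}.

\subsection{Review of the literature}

The scattering map in this setting was studied by Gell-Redman, Gomes and Hassell \cite{GGH}, and Hassell and Jia \cite{HJ} showed that it is a 1-cusp Fourier integral operator. The closest work to ours is \cite{Jia}; the recovery of the metric is treated in \cite{JiaMetric}. For the flat metric, see the high-velocity method of Enss and Weder \cite{EW}, and the uniqueness theorem of Caro and Ruiz \cite{CR} for time-dependent potentials. Kian and Tetlow \cite{KT} recover time-dependent potentials from boundary data on simple manifolds.

The X-ray transform is injective on smooth functions on a compact manifold with strictly convex boundary if the manifold is simple \cite{Muk,PSU}, or if it has dimension at least three and carries a smooth strictly convex function \cite{UV,PSUZ}. Even simple manifolds can fail the convexity condition \cite{Amar,Lam}. For time-independent coefficients, the boundary control method \cite{BK} needs no geometric hypothesis. It rests on Tataru's unique continuation theorem \cite{Tat}, which is not available for coefficients that are merely smooth in time. For the elliptic problem on arbitrary manifolds see the recent work \cite{CJLT}, whose results we do not use.

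Several ingredients of our proof come from earlier work. The operator $\mathrm{Id}+K$ is a transformation operator in the sense of Gel'fand and Levitan \cite{GL}. The use of an exponential weight to recover a source goes back to Bukhgeim and Klibanov \cite{BuK}. Products of two beams are used to read off phase space information in the linearized Calder\'on problem \cite{DKLLS}. Monard, Stefanov and Uhlmann \cite{MSU} and Holman, Monard and Stefanov \cite{HMS} showed that conjugate points can cancel singularities, and that on surfaces a fixed attenuation resolves two conjugate points but not three. Regime (3) above uses attenuations of all strengths. The propagation of wave packets is classical \cite{Hag,CoR}.

\section{The intertwining kernel and its phase space}\label{sec:kernel}

Pairings $(\cdot,\cdot)$ are sesquilinear. They and all adjoints refer to Lebesgue measure. We write $\|\psi\|_m=\sum_{|\alpha|\le m}\sup\la y\ra^m|\partial^\alpha\psi(y)|$ for the Schwartz seminorms, and $p(t,x,\xi)=|\xi|^2_{g(t,x)}$.

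\subsection{The intertwining kernel}

By the usual energy estimates, the propagators $U_j(t,t')$ of $P_j$ are bounded on every $H^k(\R^n)$, locally uniformly in time. The same holds for the adjoint and transposed equations. Let $P_1u_1=0$ with incoming profile $\phi$, and let $P_2^*u_2=0$ with outgoing profile $\psi$. Then $\frac{d}{dt}(u_1,u_2)=-i(fu_1,u_2)$, while the pairing of $u_2$ with any solution of $P_2u=0$ is constant. Hence
\begin{equation}\label{eq:duhamel}
((S_1-S_2)\phi,\psi)=-i(2\pi)^n\iint f\,u_1\overline{u_2}\,dx\,dt .
\end{equation}

Put $K(t)=U_2(t,-T)U_1(-T,t)-\mathrm{Id}$, and denote its Schwartz kernel by $K(t,x,y)$. Let
\[
\cP=D_t+(\Delta_g+V_2)_x-(\Delta_g+V_1)^{\top}_y .
\]

\begin{lmm}\label{lem:K}
Under the hypothesis of Theorem~\ref{thm:main},
\begin{equation}\label{eq:K}
\cP K=f(t,x)\,\delta(x-y),\qquad \supp K\subset[-T,T]\times\overline B\times\overline B .
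\end{equation}
\end{lmm}

\begin{proof}
The equation follows by differentiating the definition of $K$.

Consider the solution of $P_1u=0$ that equals $e^{i(x\cdot\zeta-t|\zeta|^2)}$ for $t\le-T$. It is this plane wave plus the forward solution for a compactly supported source, and the source is entire in $\zeta$. The same is true for $P_2^*$ with time reversed. By \eqref{eq:duhamel}, $S_1-S_2$ has a real analytic kernel. That kernel vanishes on $\Omega_+\times\Omega_-$, so $S_1=S_2$. Thus $U_1(T,-T)=U_2(T,-T)$, and $K(t)=0$ for $|t|\ge T$.

Let $u\in C(\R;L^2)$ solve $P_1u=0$. Then $w=Ku$ is the difference of a solution for $P_2$ and a solution for $P_1$. So it solves the free equation in $|x|>R$, and it vanishes for $|t|\ge T$. Its Fourier transform in time is an entire $L^2$-valued function with $(\Delta_0+\tau)\hat w(\tau)=0$ in $|x|>R$. Rellich's theorem \cite{Rel} says that for $\tau<0$ an $L^2$ solution of this exterior equation is zero. By analyticity, $w=0$ in $|x|>R$. Since $u(t)$ is arbitrary, this gives the support condition in $x$. If $P_2^*u=0$, then $K^*u$ is the difference of a solution for $P_1^*$ and a solution for $P_2^*$. The same argument gives the condition in $y$.
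\end{proof}

\subsection{Rescaling near the diagonal}

Given $t_0\in\R$ and $h,\hbar\in(0,1]$ with $\epsilon:=h/\hbar\le2$, introduce coordinates $(s,X,z)$ by
\[
t=t_0+hs,\qquad x=X+\tfrac\epsilon2z,\qquad y=X-\tfrac\epsilon2z .
\]
Then $hD_x=\hbar D_z+\frac\epsilon2\hbar D_X$ and $-hD_y=\hbar D_z-\frac\epsilon2\hbar D_X$. Let $\xi,\eta$ be dual to $X,z$. With coefficients written on the left,
\begin{equation}\label{eq:Q}
\begin{gathered}
\cQ:=h\hbar\,\cP^*=\hbar D_s+(q+\hbar q')(s,X,z,\hbar D_X,\hbar D_z),\\
q=\epsilon^{-1}\Big[p\big(t,X+\tfrac\epsilon2z,\eta+\tfrac\epsilon2\xi\big)-p\big(t,X-\tfrac\epsilon2z,\eta-\tfrac\epsilon2\xi\big)\Big].
\end{gathered}
\end{equation}
The symbols $q,q'$ are polynomials in $(\xi,\eta)$. Their coefficients are smooth in the variables and in the parameters $(t_0,h,\epsilon)$, up to $h=\epsilon=0$, with polynomially bounded derivatives. At $h=0$ they depend only on $g$.

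We also need the case $\hbar=1$. There we write $Z=(x-y)/h$ in place of $z$, and $\cL=h\cP^*$. The \emph{symbol} $\hat a(s,X,\eta)$ of a function $a(s,X,Z)$ is its Fourier transform in $Z$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\cL=\sum_{j<k}h^j\cL_j+h^k\mathcal R_k .
\end{equation}
The $\mathcal R_k$ are uniformly continuous on $\Sch$. The $\cL_j$ have coefficients polynomial in $(s,Z)$, so they act on symbols as differential operators. In particular
\[
\widehat{\cL_0a}=-i(\partial_s+H_p)\hat a ,
\]
where $H_p$ is the Hamilton vector field of $p(t_0,\cdot,\cdot)$. Indeed, \eqref{eq:Q} gives this up to a term of order zero. That term vanishes because $\cL\delta(Z)=-h\bar f\delta(Z)$, and $\delta(Z)$ has symbol $1$.

\subsection{Pairs of geodesics and their echoes}

In this subsection $h=0$, so the metric is frozen at time $t_0$. Let $\Phi_s$ be the flow of $H_p$. Along an integral curve of $H_q$ with $\epsilon>0$, both points $(X\pm\frac\epsilon2z,\eta\pm\frac\epsilon2\xi)$ move by $\Phi_s$. For $\epsilon=0$, the point $(X,\eta)$ moves by $\Phi_s$ and $(z,\xi)$ moves by $d\Phi_s$. At $z=0$ we have
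\begin{equation}\label{eq:cross}
q=2\la\eta,\xi\ra_g,\qquad \dot z=2g^{-1}\xi .
\end{equation}

\begin{definition}
A \emph{probe} is a tuple $(t_0,X,\xi,\eta,\epsilon)$ with $|t_0|\le T$, $X\in\overline B$ and $|\xi|_g=1$, of one of two types:
\[
\text{(a)}\quad 0\le\epsilon\le1,\ |\eta|_g=1;\qquad\qquad\text{(b)}\quad\epsilon=2,\ \eta=0 .
\]
Its \emph{trajectory} $(X(s),z(s),\xi(s),\eta(s))$ is the integral curve of $H_q$ starting at $(X,0,\xi,\eta)$. Its \emph{time frequency} is the conserved quantity $\omega=-q$. An \emph{echo} is a time $s\ne0$ with $z(s)=0$ and $X(s)\in\overline B$.
\end{definition}

A geodesic that leaves $B_{R'}$, with $R'\ge R$, never returns. So for $x\in B_{R+1}$ and $\eta\neq0$ there is a unique $r=r(x,\eta)>0$ such that $\Phi_{-r}(x,\eta)$ lies over $\partial B_{R+2}$. By transversality $r$ is smooth, also in $t_0$. Define
\[
J(x,\eta,\xi)=\big|d\Phi_{-r}|_{(x,\eta)}(0,\xi)\big| ,
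\]
where $r=r(x,\eta)$ is held fixed in the differential and the norm is Euclidean. Thus $J$ measures the size, on entering $B_{R+2}$, of a Jacobi field that vanishes at $x$.

\begin{lmm}\label{lem:geometry}
There are constants $L,C_1\ge1$ and $\delta,\kappa\in(0,1)$, depending only on $g$, such that $1\le r\le L$ and $C_1^{-1}|\xi|_g\le J\le C_1|\xi|_g$ for $x\in\overline B$ and $|\eta|_g=1$, and such that every probe has the following properties.
\begin{enumerate}
\item[(i)] For $|s|\ge L$, the point $X(s)+\frac\epsilon2z(s)$ lies outside $B_{R+2}$. The zeros of $z$ in $[-L,L]$ are at least $\delta$ apart, and at each of them $C_1^{-1}\le|\xi(s)|_g\le C_1$.
\item[(ii)] If a probe of type (a) has an echo, then $|\omega|\le C_1\epsilon^2$.
\item[(iii)] At each echo of a probe of type (b), $|\xi(s)|_g\le\kappa$.
\item[(iv)] Let the probe be of type (a), with $\omega=0$ and $\epsilon\le C_1^{-1}$. At each echo, $\tilde\eta=\eta(s)/|\eta(s)|_g$ is orthogonal to $\xi(s)$, and
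\[
|r(X(s),\tilde\eta)-r(X,\eta)-s|+|J(X(s),\tilde\eta,\xi(s))-J(X,\eta,\xi)|\le C_1\epsilon^2 .
\]
\end{enumerate}
\end{lmm}

\begin{proof}
The probes form a compact set, and $|\eta+\frac\epsilon2\xi|_g\ge\frac12$ for each of them. Non-trapping and compactness give the bounds on $r$ and $J$ and the first claim in (i). The set $\{z=\xi=0\}$ is invariant under $H_q$, so $(z(s),\xi(s))$ never vanishes. By compactness, $|\xi(s)|_g$ is bounded above and below at the zeros of $z$. Their separation follows from \eqref{eq:cross}.

The symbol $q$ is even in $\epsilon$. Hence $q=q_0+O(\epsilon^2)$ in $C^\infty$ on bounded sets, where $q_0=z\cdot\partial_xp(X,\eta)+\xi\cdot\partial_\eta p(X,\eta)$. Since $p$ is quadratic in $\eta$,
\[
\frac{d}{ds}(\eta\cdot z)=\eta\cdot\partial_\eta q-z\cdot\partial_zq=q_0+O(\epsilon^2)=-\omega+O(\epsilon^2).
\]
Integrating from $0$ to an echo gives (ii).

For (iii), write $\Phi_s(X,\xi)=(\gamma(s),\nu(s))$. The two points of the pair are $(\gamma(s),\nu(s))$ and $(\gamma(-s),-\nu(-s))$. At an echo, $\gamma(s)=\gamma(-s)$ and $\xi(s)=\frac12(\nu(s)+\nu(-s))$. This mean of two unit covectors has length $1$ only if $\nu(s)=\nu(-s)$, and then $\gamma$ would be closed. By (i), the pairs consisting of a probe of type (b) and one of its echoes form a compact set. This gives $\kappa<1$.

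In (iv), orthogonality follows from \eqref{eq:cross} and the conservation of $q$. For $|s|\le L$ the trajectory is $O(\epsilon^2)$-close to the one with the same initial point and $\epsilon=0$. Along the latter, $|\eta|_g=1$, the function $r(X,\eta)$ increases at unit rate, and $|d\Phi_{-r}(z,\xi)|$ is constant. These functions are smooth near the points in question, so (iv) follows.
\end{proof}

\section{A weighted norm for the potential}\label{sec:norm}

Until the end of Section~\ref{subsec:main-proof} we assume that $n\ge2$, that \eqref{eq:K} holds, and that $f\ne0$. We shall derive a contradiction.

\subsection{The norm and its extremal points}

Let $d=n+1$ and $\lambda\ge1$. Write $Y=(t,x)$, with dual variable $\Xi=(\tau,\zeta)$, and set
\[
\mu(\Xi)=\la\zeta\ra,\qquad v(\Xi)=\lambda+\mu+|\tau|/\mu .
\]
Roughly, $v$ is the speed of the particles that will detect the frequency $\Xi$. A matrix
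\[
A=\sqrt{\mu'}\,\diag(v',1,\dots,1)
\]
is \emph{admissible at $\Xi$} if $\mu'/\mu(\Xi)$ and $v'/v(\Xi)$ lie in $[10^{-2},10^2]$. Fix a real $\chi\in C_c^\infty(\R^d)$ supported in the ball of radius $10^{-4}$, with $\|\chi\|_{L^2}=1$. Put
\[
F_{\Xi,A}=\chi\big(A^{-1}(D-\Xi)\big)F,\qquad \cN F(Y,\Xi)=\sup_{A\text{ admissible at }\Xi}|F_{\Xi,A}(Y)| .
\]
For admissible $A$, the frequency support of $F_{\Xi,A}$ satisfies $|\zeta'-\zeta|\le\mu/10$ and $|\tau'-\tau|\le v\mu/10$. For any fixed $A$, Plancherel's theorem gives
\begin{equation}\label{eq:repro}
(F,E)=(\det A)^{-1}\iint F_{\Xi,A}(Y)\,\overline{E_{\Xi,A}(Y)}\,dY\,d\Xi .
\end{equation}

Our weight, a function of $\rho=(t,x,\tau,\zeta)$, is
\[
w=\big(\lambda+|\zeta|_g+|\tau|/\mu\big)^{-N}e^{W},
\]
where $N\ge1$ and the real function $W$ is bounded uniformly in $\lambda$. Thus $w\asymp v^{-N}$. We choose $N$ and $W$ in Section~\ref{subsec:weight}. Constants never depend on $\lambda$, but they may depend on $N$ and $W$ unless we say otherwise.

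The supremum of $w\,\cN(e^{-\lambda t}f)$ is finite and positive. Choose $\rho_0=(Y_0,\Xi_0)=(t_0,x_0,\tau_0,\zeta_0)$ and an admissible $A_0$ at which it is attained up to a factor $1-\lambda^{-1}$. For a suitable $c_\lambda>0$, the function $F=c_\lambda e^{-\lambda t}f$ then satisfies
\begin{equation}\label{eq:extremal}
|F_{\Xi_0,A_0}(Y_0)|=1,\qquad \cN F(\rho)\le(1+o(1))\frac{w(\rho_0)}{w(\rho)}\quad\text{for all }\rho .
\end{equation}
We let $\lambda\to\infty$ along a sequence and pass to subsequences freely. Write $\mu_0=\mu(\Xi_0)$ and $v_0=v(\Xi_0)\ge\lambda$. Let $h$ be any sequence with $hv_0$ bounded above and below, and put
\[
\sigma=\lambda h,\qquad G(s,x)=F(t_0+hs,x).
\]
Then $h\to0$ and $\sigma$ is bounded.

\subsection{Estimates for the potential}

\begin{lmm}\label{lem:tempered}
There are $C,m$ such that $|(G,\psi)|\le C\|\psi\|_m$ for all $\psi\in\Sch(\R^d)$.
\end{lmm}

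\begin{proof}
Let $\pi_j$, $j\ge0$, denote a standard dyadic partition of unity, on $\R^n$ or on $\R$, with $2^{j-1}\le\la\cdot\ra\le2^{j+1}$ on $\supp\pi_j$. Put
\[
m_{jl}(\Xi)=\pi_j(\zeta)\,\pi_l\Big(\frac{\tau}{2^j(\lambda+2^j)}\Big),\qquad v_{jl}=2^l(\lambda+2^j).
\]
On $\supp m_{jl}$, the numbers $\mu$ and $v$ are within a factor $6$ of $2^j$ and $v_{jl}$.

Let $E(t,x)=h^{-1}\psi((t-t_0)/h,x)$, so that $(G,\psi)=(F,E)$. Apply \eqref{eq:repro} to $m_{jl}(D)E$ with $(\mu',v')=(2^j,v_{jl})$. The contributing $\Xi$ form a set of measure at most $C2^{jd}v_{jl}$, and $A$ is admissible at each of them. Also $\det A=2^{jd/2}v_{jl}$, and $\cN F\le C(hv)^N$ by \eqref{eq:extremal}. Hence
\[
|(F,m_{jl}(D)E)|\le C2^{jd/2}(hv_{jl})^N\|m_{jl}(D)E\|_{L^1}.
\]
We have $hv_{j0}\le C2^j$, and for $l\ge1$ we have $|h\tau|\ge c\,hv_{jl}$ on $\supp m_{jl}$. So for every $M$ there are $C,m$ with
\[
\|m_{jl}(D)E\|_{L^1}\le C2^{-jM}(1+hv_{jl})^{-M}\|\psi\|_m .
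\]
Take $M>N+d$ and sum over $l$ and $j$.
\end{proof}

Let $\hbar\in(0,1]$ be a sequence with $\hbar\mu_0$ bounded above and below. The \emph{rescaled coordinates} of $\rho$ are
\[
(s,x,\omega,\xi)=\big((t-t_0)/h,\ x,\ h\hbar\tau,\ \hbar\zeta\big).
\]
Write $\mathsf y=(s,x)$ and $\theta=(\omega,\xi)$. The \emph{packet} with centre $(\mathsf y_*,\theta_*)$ and profile $\psi\in\Sch(\R^d)$ is
\[
\Pi\psi(\mathsf y)=\hbar^{-d/2}e^{i\theta_*\cdot(\mathsf y-\mathsf y_*)/\hbar}\,\psi\big((\mathsf y-\mathsf y_*)/\sqrt\hbar\big).
\]
For $A$ as above put $\tilde A=\sqrt{\hbar\mu'}\diag(hv',1,\dots,1)$. The first part of \eqref{eq:extremal} says that
\begin{equation}\label{eq:one}
|(G,\Pi\varphi)|=1,\qquad\text{with centre }\rho_0\text{ and }\hat\varphi=\chi(\tilde A_0^{-1}\,\cdot\,).
\end{equation}
The matrices $\tilde A_0^{\pm1}$ are bounded, so we may assume that $\varphi$ converges in $\Sch$. The rescaled frequency of $\rho_0$ is bounded as well.

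We can now locate $\rho_0$. If $x_0$ is unbounded, or $|t_0|-T$ stays above a positive constant, then $|(s,x-x_0)|\to\infty$ on $\supp G$. If $\mu_0\to\infty$ and $Y_0$ stays away from $\supp f$, then $|(s,x-x_0)|\ge c>0$ there. In either case, multiplying $\Pi\varphi$ by a cutoff equal to $1$ near $\supp G$ gives a sequence tending to $0$ in $\Sch$. This contradicts \eqref{eq:one} and Lemma~\ref{lem:tempered}. So we may assume that $Y_0$ converges and $|\lim t_0|\le T$, and that the limit lies in $\supp f$ if $\mu_0\to\infty$.

\begin{lmm}\label{lem:packet}
Suppose that $\hbar\to0$, that the centres $(\mathsf y_*,\theta_*)$ are bounded, and that the profiles $\psi$ are bounded in $\Sch$. Let $\Xi_*$ be the frequency with rescaled coordinates $\theta_*$, and suppose that $\hbar\mu(\Xi_*)$ and $hv(\Xi_*)$ lie in $[\Lambda^{-1},\Lambda]$. Then
\[
|(G,\Pi\psi)|\le C\Lambda^m\|\psi\|_m\sup_{\rho\in\mathcal U}\cN F(\rho)+o(1),
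\]
where $\mathcal U$ is the set of points whose rescaled coordinates are within $2\hbar^{1/4}$ of the centre. The supremum is bounded as $\lambda\to\infty$. The constants $C,m$ depend only on $n$ and $\chi$.
\end{lmm}

\begin{proof}
Cut $\hat\psi$ off smoothly to the ball of radius $\hbar^{-1/8}$. This changes both $\psi$ and $\Pi\psi$ by $O(\hbar^\infty)$ in $\Sch$, which is harmless by Lemma~\ref{lem:tempered}.

Now apply \eqref{eq:repro} with $(\mu',v')=(\mu(\Xi_*),v(\Xi_*))$. Only frequencies with $|\theta-\theta_*|\le\hbar^{1/4}$ contribute. At these $A$ is admissible and $v\asymp v_0$, so $\cN F$ is bounded there uniformly in $Y$, by \eqref{eq:extremal}. Substitute $\mathsf y=\mathsf y_*+\sqrt\hbar\,\mathsf y'$ and $\theta=\theta_*+\sqrt\hbar\,\theta'$. Then $|(G,\Pi\psi)|$ is at most the integral of $\cN F$ against the measure
\[
(\det\tilde A)^{-1}\big|\chi(\tilde A^{-1}(D-\theta'))\psi(\mathsf y')\big|\,d\mathsf y'\,d\theta' .
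\]
The map $\psi\mapsto\chi(D-\theta')\psi(\mathsf y')$ is continuous from $\Sch(\R^d)$ to $\Sch(\R^{2d})$, and $\|\tilde A^{\pm1}\|\le\Lambda^{3/2}$. So the total mass is at most $C\Lambda^m\|\psi\|_m$, and the mass of $\{|\mathsf y'|\ge\hbar^{-1/4}\}$ tends to $0$.
\end{proof}

\subsection{Estimates for the kernel}

For a smooth function $E$ of $(t,x,y)$ put $\cK(E)=c_\lambda h^{-2}e^{-\lambda t_0}(K,E)$. By \eqref{eq:K},
\begin{equation}\label{eq:identity}
(e^{\sigma s}G,E|_{x=y})=\cK(\cL E)=\hbar^{-1}\cK(\cQ E),
\end{equation}
where the left pairing is in $ds\,dx$. Fix $\chi_0\in C_c^\infty(B_{R+1})$ equal to $1$ near $\overline B$, and $\chi_1\in C_c^\infty(\R^n)$ equal to $1$ on $B_{R+1}$. By the support condition in \eqref{eq:K},
\[
\cK(E)=\cK(\chi_0(x)E)=\cK(\chi_0(X)E).
\]

The first estimate below loses powers of $h$. The second does not, which matters when $\mu_0$ is much smaller than $v_0$.

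\begin{lmm}\label{lem:kernel}
\begin{enumerate}
\item[(i)] If $E$ is supported in a fixed bounded interval of $s$, then $|\cK(E)|\le Ch^{-m}\|E\|_m$. The seminorm may be taken in $(s,X,z)$ or in $(s,X,Z)$.
\item[(ii)] Let $\Gamma\subset\R\times(\R^n\setminus0)$ be compact. There are $C,m$ such that, if $(s,\eta)\in\Gamma$ on $\supp\hat a$, then
\[
|\cK(a)|\le C\|a\|_m,\qquad |(e^{\sigma s}G,a|_{Z=0})-\cK(\cL_0a)|\le Ch\|a\|_m ,
\]
with seminorms in $(s,X,Z)$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) Solve $\cL\Theta=E$ backward in time, with $\Theta=0$ after the support of $E$. The propagator of $\cP^*$ is a tensor product of two propagators on $\R^n$, so it is bounded on every $H^k(\R^{2n})$. Changes between our coordinate systems cost only powers of $h^{-1}$. Hence each derivative of $\Theta$ is bounded for $|t|\le T+1$ by $Ch^{-m}\|E\|_m$, for some $m$. By \eqref{eq:identity}, $\cK(E)=(G,e^{\sigma s}\Theta|_{x=y})$. The factor $e^{\sigma s}$ is bounded on $\supp\Theta$. Insert a cutoff to $|t|\le T+1$, $|x|\le R+1$, where $|s|\le C/h$, and apply Lemma~\ref{lem:tempered}.

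(ii) Define $b$ by
\[
\hat b(s,X,\eta)=i\chi_1(X)\int_{-\infty}^0(\chi_1\hat a)\big(s+r,\Phi_r(X,\eta)\big)\,dr .
\]
Then $\cL_0b=a$ for $X\in B_{R+1}$. By non-trapping and the conservation of $p$, the symbol $\hat b$ is supported in a fixed compact subset of $\{\eta\ne0\}$, and each seminorm of $b$ is bounded by a seminorm of $a$. All of this is uniform in $t_0$.

The $\cL_j$ do not enlarge supports of symbols, so we can iterate using \eqref{eq:taylor}. For any $k$ we obtain $b'=\sum_{j<k}h^jb_j$ with $\chi_0(X)(\cL b'-a)=h^kE$. Here $b'$ and $E$ have bounded support in $s$, and their seminorms are bounded by seminorms of $a$. Thus
\[
\cK(a)=(e^{\sigma s}G,b'|_{Z=0})-h^k\cK(E).
\]
For large $k$, Lemma~\ref{lem:tempered} and (i) give the first estimate. For the second, expand $\cK(\cL a)$ by \eqref{eq:taylor}. Apply the first estimate to $\cL_ja$ for $1\le j<k$, and (i) to the remainder.
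\end{proof}

\section{Wave packets and the echo inequality}\label{sec:echo}

\subsection{Propagation of wave packets}

We recall a standard construction \cite{Hag,CoR}. Let $\cQ=\hbar D_s+(q+\hbar q')(s,y,\hbar D_y)$ be a differential operator with $q$ real and with coefficients whose derivatives are polynomially bounded. Let $(y(s),\nu(s))$ be an integral curve of $H_q$ on a compact interval containing $0$.

\begin{lmm}\label{lem:beam}
For each $\psi\in\Sch$ there is a function
\[
\Psi=e^{i(\vartheta(s)+\nu(s)\cdot(y-y(s)))/\hbar}\,\psi_\hbar\Big(s,\frac{y-y(s)}{\sqrt\hbar}\Big),\qquad\dot\vartheta=\nu\cdot\dot y-q,\quad\vartheta(0)=0,
\]
such that $\cQ\Psi=O(\hbar^\infty)$ and $\psi_\hbar=\psi^0+O(\sqrt\hbar)$ in $\Sch$, together with all $s$-derivatives, and $\psi_\hbar(0)=\psi$. The map $\psi\mapsto\psi^0(s)$ is continuous on $\Sch$. The estimates are uniform, and $\psi^0$ varies continuously, when the operator and the curve depend smoothly on parameters in a compact set.
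\end{lmm}

\begin{proof}
Insert the ansatz, put $y'=(y-y(s))/\sqrt\hbar$, and expand in powers of $\sqrt\hbar$. The terms of order $1$ and $\sqrt\hbar$ vanish by the equation for $\vartheta$ and Hamilton's equations. The term of order $\hbar$ is the operator $D_s+q_2(s,y',D_{y'})+c(s)$, where $q_2$ is the Weyl quantization of a real quadratic form and $c$ is a scalar. Its evolution is continuous on $\Sch$, by energy estimates for $y'^\alpha D^\beta\psi^0$. The higher terms are differential operators with polynomial coefficients. Solve for the successive corrections by Duhamel's formula and sum them asymptotically.
\end{proof}

\subsection{The echo inequality}

Suppose now that $\mu_0\to\infty$. Take $\hbar=|\zeta_0|_g^{-1}$, with the metric evaluated at $Y_0$. Let $(\omega,\xi)$ be the rescaled frequency of $\rho_0$, so that $|\xi|_g=1$. Put
\[
\ell=|\zeta_0|_g/\lambda=\epsilon/\sigma .
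\]

\begin{prop}\label{prop:echo}
There are constants $C_0,m_0\ge1$, independent of $N$ and $W$, with the following property. Suppose that $\epsilon\le2$, that covectors $\eta$ satisfy $2\la\eta,\xi\ra_g=-\omega$, and that $(t_0,x_0,\xi,\eta,\epsilon)$ converges to a probe. Then this probe has an echo.

Suppose also that $\omega\to0$ and $\lim(\sigma+\epsilon)\ge1$. Then, along a subsequence, there are an echo $s_*$ with $X(s_*)\in B$ and points $\rho_*$ whose rescaled coordinates tend to $(s_*,X(s_*),0,\xi(s_*))$, such that
\begin{equation}\label{eq:echo}
1\le C_0(1+\sigma)^{m_0}e^{\sigma s_*}\Big(\frac{1+\ell|\xi(s_*)|_g}{1+\ell}\Big)^{N}\lim e^{W(\rho_0)-W(\rho_*)} .
\end{equation}
In \eqref{eq:echo}, $\sigma$ and $\ell\in[0,\infty]$ denote limits, and the fraction means $|\xi(s_*)|_g$ if $\ell=\infty$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:beam} to the operator \eqref{eq:Q} and the integral curve through $(x_0,0,\xi,\eta)$, for $|s|\le L+1$. These curves converge to the trajectory of the probe. The profile $\psi\in\Sch(\R^{2n})$ is independent of $\lambda$ and will be chosen in Step 3. Multiply the packet by $\hbar^{-d/2}$ and by a cutoff in $s$, supported in $(-L-1,L+1)$ and equal to $1$ on $[-L,L]$. Call the result $\Psi$.

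\emph{Step 1. We show that}
\begin{equation}\label{eq:orth}
(e^{\sigma s}G,\Psi|_{z=0})\to0 .
\end{equation}
By Lemma~\ref{lem:geometry}(i), $\chi_0(x)\cQ\Psi=O(\hbar^\infty)$ in $\Sch$. If $\epsilon\to0$, the same is true of $\chi_0(X)\cQ\Psi$. Fix a large $M$. If $h\ge\hbar^M$, then \eqref{eq:orth} follows from \eqref{eq:identity} and Lemma~\ref{lem:kernel}(i).

Suppose instead that $h<\hbar^M$. Then $\epsilon\to0$, the probe is of type (a), and $\eta(s)$ stays away from $0$. Use the variable $Z=z/\hbar$. Each seminorm of $\Psi$ grows at most like a fixed power of $\hbar^{-1}$, and $\hat\Psi$ is $O(\hbar^\infty)$ away from $\eta=\eta(s)$. Multiplying $\hat\Psi$ by a cutoff in $\eta$ therefore gives a function $a=\Psi+O(\hbar^\infty)$ to which Lemma~\ref{lem:kernel}(ii) applies. Let $m$ be as in that lemma. By \eqref{eq:taylor},
\[
\|\chi_0(X)\cL_0a\|_m+h\|a\|_m=O(\hbar^\infty)+O(h\hbar^{-m'}),
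\]
with $m'$ independent of $M$. Take $M>m'$. The two estimates of Lemma~\ref{lem:kernel}(ii), the first applied to $\chi_0(X)\cL_0a$, give $(e^{\sigma s}G,a|_{Z=0})\to0$. By Lemma~\ref{lem:tempered} we may replace $a$ by $\Psi$.

\emph{Step 2. The restriction to the diagonal.}
Let $s_0=0$, and let $s_1,s_2,\dots$ be the echoes with $X(s_j)\in B$. There are at most $2L/\delta$ of them, and $|s_j|<L$. The spatial support of $G$ lies in a fixed compact subset of $B$. So, up to $O(\hbar^\infty)$, only small neighbourhoods of the $s_j$ contribute to \eqref{eq:orth}. We separate them by cutoffs in $s$.

On the curve belonging to a given $\lambda$, let $s_j'$ minimize $|z(s)|$ near $s_j$. Then $s_0'=0$ and $s_j'\to s_j$. By \eqref{eq:cross} and Lemma~\ref{lem:geometry}(i), $|\dot z|$ is bounded below near $s_j$, so there
\begin{equation}\label{eq:transversal}
|z(s)|\ge c\big(|s-s_j'|+|z(s_j')|\big).
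\end{equation}
On $z=0$ the phase of $\Psi$ is $\vartheta(s)+\xi(s)\cdot(X-X(s))-\eta(s)\cdot z(s)$. Let $\theta_j$ be its gradient at $\mathsf y_j=(s_j',X(s_j'))$. Its $s$-derivative at that point is $-q-\dot\eta\cdot z(s_j')$. Hence $\theta_0=(\omega,\xi)$ exactly, and $\theta_j\to(\lim\omega,\xi(s_j))$.

Expand the phase to first order at $\mathsf y_j$, and put $(s,X)=\mathsf y_j+\sqrt\hbar(s',X')$. The piece of $e^{\sigma s}\Psi|_{z=0}$ near $s_j$ becomes $e^{\sigma s_j'}\Pi\psi_j$, times a constant of modulus one, with centre $(\mathsf y_j,\theta_j)$. By \eqref{eq:transversal} the profiles $\psi_j$ are bounded in $\Sch$, and
\begin{equation}\label{eq:profile}
\psi_j(s',X')=e^{i\Sigma_j(s',X')}\,\psi^0\big(s_j,\ X'-s'\dot X(s_j),\ -z_j-s'\dot z(s_j)\big)+o(1)\quad\text{in }\Sch .
\end{equation}
Here $\Sigma_j$ is half the Hessian form of the limiting phase, and $z_j=z(s_j')/\sqrt\hbar$ is orthogonal to $\dot z(s'_j)$. If $|z_j|\to\infty$, both sides tend to $0$. Since the probes form a compact set, for each $m$ we get
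\begin{equation}\label{eq:profile-bound}
\limsup\|\psi_j\|_m\le C\|\psi\|_{m'},
\end{equation}
with $C,m'$ depending only on $m$ and $g$.

\emph{Step 3. The choice of $\psi$.}
Let $\varphi_\infty$ be the limit of the profiles $\varphi$ in \eqref{eq:one}. Write $z\in\R^n$ as $-s'\dot z(0)+z^\perp$ with $z^\perp\perp\dot z(0)$, and set
\[
\psi(X,z)=\big(e^{-i\Sigma_0}\varphi_\infty\big)\big(s',X+s'\dot X(0)\big)\,e^{-|z^\perp|^2}.
\]
Since $z_0=0$, \eqref{eq:profile} gives $\psi_0-\varphi\to0$ in $\Sch$. By Lemma~\ref{lem:packet} and \eqref{eq:one}, $|(G,\Pi\psi_0)|\to1$. Therefore \eqref{eq:orth} yields
\begin{equation}\label{eq:sum}
1\le\sum_{j\ge1}e^{\sigma s_j}|(G,\Pi\psi_j)|+o(1).
\end{equation}
In particular there is an echo.

Now let $\omega\to0$ and $\lim(\sigma+\epsilon)\ge1$. At every centre $(\mathsf y_j,\theta_j)$ we have $\hbar\mu\asymp1$ and $hv\asymp\sigma+\epsilon\asymp1+\sigma$, with constants depending only on $g$. So Lemma~\ref{lem:packet} applies with $\Lambda=C(1+\sigma)$. For the same reason, each seminorm of $\varphi_\infty$, and hence of $\psi$, is bounded by a constant times a power of $1+\sigma$. None of these constants or exponents involves $N$ or $W$.

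Take the largest term in \eqref{eq:sum} and use \eqref{eq:profile-bound}. We obtain an echo $s_*$ and points $\rho_*$ as in the statement, with
\[
1\le C_0(1+\sigma)^{m_0}e^{\sigma s_*}\limsup\cN F(\rho_*).
\]
Finally, $h(\lambda+|\zeta|_g+|\tau|/\mu)$ tends to $\sigma+\epsilon$ at $\rho_0$, and to $\sigma+\epsilon|\xi(s_*)|_g$ at $\rho_*$. So \eqref{eq:extremal} gives \eqref{eq:echo}.
\end{proof}

\section{Determining the potential by the scattering map}\label{sec:proof}

\subsection{Bounded spatial frequency}

\begin{prop}\label{prop:bounded}
For any choice of $N$ and $W$, we have $\mu_0\to\infty$.
\end{prop}

\begin{proof}
Suppose that $\mu_0$ is bounded along a subsequence. Take $h=1/v_0$ and $\hbar=1$, and write $\sigma\in[0,1]$ for the limit of $\lambda h$. By Lemma~\ref{lem:tempered} we may assume that $G\to G_\infty$ in $\Sch'$. The limit is supported in $\R\times\overline B$. The packets in \eqref{eq:one} converge in $\Sch$ to a function $E$ with $(G_\infty,E)\ne0$.

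If $\sigma=0$, then $|h\tau_0|/\mu_0\to1$. The time frequencies of the packet lie within $\mu_0/10$ of $h\tau_0$, so in this case $\hat E$ is supported away from $\omega=0$. It therefore suffices to show that $\hat G_\infty$ vanishes on $\{\sigma-i\omega\ne0\}$.

Let $\Phi$ be the flow at time $\lim t_0$. For real $b\in C_c^\infty(T^*\R^n\setminus0)$ put
\[
b_r(x)=\chi_1(x)\int b(\Phi_{-r}(x,\eta))\,d\eta .
\]
By non-trapping, $b_r=0$ for large $|r|$. Fix $s_1\in\R$ and take $\hat a=\chi_1(X)\,b(\Phi_{s_1-s}(X,\eta))$. Then $\chi_0(X)\cL_0a\to0$ in $\Sch$. Lemma~\ref{lem:kernel}(ii) gives
\[
\big(G_\infty,\ e^{\sigma(s-s_1)}b_{s-s_1}(x)\big)=0 .
\]
Integrate in $s_1$ against $\upsilon\in\Sch(\R)$. Next replace $b(x,\eta)$ by $u^nb(x,u\eta)$, where $u>0$. By the homogeneity of the flow this replaces $b_r$ by $b_{r/u}$. After a change of variable in $r$ we get
\[
\int\big(G_\infty,\ e^{\sigma ur}\upsilon(s-ur)\,b_r(x)\big)\,dr=0\qquad(u>0).
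\]
Differentiating $j$ times in $u$ and letting $u\to0$ gives
\[
\int r^j\big(G_\infty,\ ((\sigma-\partial_s)^j\upsilon)\otimes b_r\big)\,dr=0 .
\]
Let $\hat\upsilon_0\in C_c^\infty(\{\sigma-i\omega\ne0\})$. For each $j$ we can write $\upsilon_0=(\sigma-\partial_s)^j\upsilon$ with $\upsilon\in\Sch$. So all moments of the continuous, compactly supported function $r\mapsto(G_\infty,\upsilon_0\otimes b_r)$ vanish, and this function is zero. Its value at $r=0$ is $(G_\infty,\upsilon_0\otimes b_0)$, and $b_0$ is an arbitrary real smooth function near $\overline B$. This proves the claim.
\end{proof}

\subsection{The choice of the weight}\label{subsec:weight}

For $x\notin\overline B$ let $W=0$. For $x\in\overline B$ let $W=\max(W_a,W_b)$, where
\begin{align*}
W_a&=\max_{|\eta|_g=1,\ \la\eta,\zeta\ra_g=0}\Big\{\max\big(\lambda^{-1}J(x,\eta,\zeta),\,c\big)^{-3/2}+\beta\,r(x,\eta)^2\Big\}-\beta',\\
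W_b&=\frac{\alpha}{\max(\lambda^{-1}|\zeta|_g,\,c)} .
\end{align*}
Here $r$, $J$ and the norms refer to $g(t)$. The function $W$ is bounded uniformly in $\lambda$. We fix the positive constants in the following order.

First choose $\alpha$, $N\ge1$ and $\beta\ge1$ so that
\begin{gather}
\alpha(\kappa^{-1}-1)\ge2(L+m_0)+\log(2C_0),\qquad C_0\Big(\frac{1+\kappa}2\Big)^N\le\frac12,\label{eq:alpha}\\
C_0(1+2\beta L)^{m_0}e^{1-\beta\delta^2}<1.\label{eq:beta}
\end{gather}
Next choose $\ell_0\in(0,1)$ so small that
\begin{equation}\label{eq:ell0}
2\beta L\ell_0\le\tfrac12C_1^{-2},\qquad C_2\big(\beta^3\ell_0^{1/2}+N\ell_0\big)\le1,
\end{equation}
where $C_2$, depending only on $g$, is the constant in Case 3 below. Then take $\beta'>(C_1/\ell_0)^{3/2}+\beta L^2$. Finally choose $c$ so small that $(C_1c/\kappa)^{-3/2}-\beta'>\alpha/c$. Since $C_1^{-1}|\zeta|_g\le J\le C_1|\zeta|_g$, the last two choices give
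\begin{equation}\label{eq:zones}
W_a<0<W_b\ \text{ if }\ |\zeta|_g\ge\ell_0\lambda,\qquad W_a>W_b\ \text{ if }\ |\zeta|_g\le c\lambda/\kappa .
\end{equation}

\subsection{The proof of Theorem~\ref{thm:main} for \texorpdfstring{$n\ge2$}{n>1}}\label{subsec:main-proof}

By Proposition~\ref{prop:bounded}, $\mu_0\to\infty$. So $Y_0$ converges to a point of $\supp f$. Take $\hbar=|\zeta_0|_g^{-1}$. The sequence $\hbar|\tau_0|/v_0$ is bounded, and we may assume that it has a limit $\varkappa\ge0$. Whatever $h$ we choose,
\[
|\omega|=(hv_0)\,\hbar|\tau_0|/v_0 .
\]
If $\varkappa=0$, then $\omega\to0$ and $v_0\asymp\lambda+|\zeta_0|_g$. After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $\varkappa>0$.} Take $h=1/(Mv_0)$ with $M$ a large constant. Then $|\omega|\to\varkappa/M$ and $\epsilon\le C/M$. For large $M$ we have $\epsilon\le1$, $|\omega|\le2$ and $\lim|\omega|>C_1\lim\epsilon^2$. Since $n\ge2$, there is a unit covector $\eta$ with $2\la\eta,\xi\ra_g=-\omega$. The limit is a probe of type (a), and it has no echo by Lemma~\ref{lem:geometry}(ii). This contradicts Proposition~\ref{prop:echo}.

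\emph{Case 2: $\varkappa=0$ and $W(\rho_0)=W_b(\rho_0)$.} By \eqref{eq:zones}, $\ell>c/\kappa$, so $W(\rho_0)=\alpha/\ell$. Take $h=2\hbar$ and $\eta=-\omega\xi/2$. Then $hv_0\asymp1$, $\epsilon=2$ and $\sigma=2/\ell$, and the limit is a probe of type (b). From now on $\ell$ denotes its limit. By Lemma~\ref{lem:geometry}(iii), $|\xi(s_*)|_g\le\kappa$, and hence
\[
\lim W(\rho_*)\ge\liminf W_b(\rho_*)\ge\frac{\alpha}{\kappa\ell}.
\]
Also $(1+\sigma)^{m_0}e^{\sigma s_*}\le e^{2(m_0+L)/\ell}$. So \eqref{eq:echo} and \eqref{eq:alpha} give
\[
1\le C_0(2C_0)^{-1/\ell}\Big(\frac{1+\kappa\ell}{1+\ell}\Big)^N .
\]
The right side is at most $\frac12$ for $\ell\le1$, and by \eqref{eq:alpha} also for $1\le\ell\le\infty$. This is a contradiction.

\emph{Case 3: $\varkappa=0$ and $W(\rho_0)=W_a(\rho_0)$.} By \eqref{eq:zones}, $\ell<\ell_0$. Let $\eta'$ attain the maximum that defines $W_a(\rho_0)$, and put $r_0=r(x_0,\eta')$ and $J_0=J(x_0,\eta',\xi)$. Take
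\[
h=2\beta r_0/\lambda,\qquad \eta=\eta'-\omega\xi/2 .
\]
Then $hv_0\asymp1$, $\sigma=2\beta r_0\in[2,2\beta L]$ and $\epsilon=\sigma\ell\le\frac12C_1^{-2}$. The limit is a probe of type (a) with time frequency $0$. From now on $r_0,J_0,\sigma,\epsilon,\ell$ denote limits.

Let $\tilde\eta$ be as in Lemma~\ref{lem:geometry}(iv) for the echo $s_*$, and let $r_*,J_*$ be the values of $r,J$ there. The covector $\tilde\eta$ is a limit of unit covectors orthogonal to the spatial frequencies of the points $\rho_*$. Using these in the definition of $W_a(\rho_*)$, we find
\[
\lim\big(W(\rho_0)-W(\rho_*)\big)\le\max(\ell J_0,c)^{-3/2}-\max(\ell J_*,c)^{-3/2}+\beta(r_0^2-r_*^2).
\]
In what follows, $C$ depends only on $g$. We have $J_0,J_*\asymp1$ and $|J_*-J_0|\le C_1\epsilon^2$. So the difference of the first two terms is at most $C\ell^{-3/2}\epsilon^2=C\sigma^2\ell^{1/2}$, whatever the value of $c$, and it is zero if $\ell=0$. Since $r_*=r_0+s_*+O(\epsilon^2)$ and $\sigma=2\beta r_0$,
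\[
\beta(r_0^2-r_*^2)\le-\sigma s_*-\beta s_*^2+C\beta\epsilon^2 .
\]
The $N$th power in \eqref{eq:echo} is at most $e^{NC_1\ell}$. The three error terms satisfy
\[
C\sigma^2\ell^{1/2}+C\beta\epsilon^2+NC_1\ell\le C_2\big(\beta^3\ell_0^{1/2}+N\ell_0\big)\le1,
\]
where the first inequality defines $C_2$ and the second is \eqref{eq:ell0}. The factor $e^{\sigma s_*}$ in \eqref{eq:echo} cancels, and $|s_*|\ge\delta$. We are left with
\[
1\le C_0(1+2\beta L)^{m_0}e^{1-\beta\delta^2},
\]
which contradicts \eqref{eq:beta}.

All three cases are impossible, so $f=0$. \qed

\subsection{The proof of Theorem~\ref{thm:main} for \texorpdfstring{$n=1$}{n=1}}

Use the arclength of $g(t)$ as the spatial coordinate. Then $P_j$ becomes $D_t+D_x^2+b(t,x)D_x+V_j$ with $b$ real. Conjugation by $\exp(\frac i2\int_0^xb)$ removes the first order term and adds the same smooth function to both potentials. Transform $K(t)$ in the same way. Its kernel is still compactly supported, and \eqref{eq:K} becomes
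\[
(D_t+D_x^2-D_y^2+\tilde V)K=f\,\delta(x-y)
\]
with $\tilde V(t,x,y)$ smooth. Choose $k$ so that $K$ and $f\delta(x-y)$ lie in $H^{-k}(\R^3)$, and write $\|\cdot\|$ for the norm of that space.

For real $\lambda$ put $K_\lambda=e^{\lambda(x-y)}K$. Conjugating $D_t+D_x^2-D_y^2$ by $e^{\lambda(x-y)}$ gives a constant coefficient operator whose symbol has imaginary part $2\lambda(\xi+\eta)$. The weight does not change $f\delta(x-y)$. Hence
\[
2|\lambda|\,\|(\partial_x+\partial_y)K_\lambda\|\le C\|K_\lambda\|+C .
\]
If $u$ is supported in a fixed compact set, then $\|u\|\le C\|(\partial_x+\partial_y)u\|$. Indeed, $u$ is a cutoff times the convolution of $(\partial_x+\partial_y)u$ with a measure on a line segment. It follows that $\|K_\lambda\|\to0$ as $\lambda\to\pm\infty$.

For a test function $\psi$ supported in $\{\pm(x-y)>0\}$, we get $(K,\psi)=(K_\lambda,e^{-\lambda(x-y)}\psi)\to0$ as $\lambda\to\pm\infty$. So $K$ is supported on the diagonal, and $K_\lambda$ is a polynomial in $\lambda$. As it tends to zero, $K=0$, and therefore $f=0$. \qed

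\section{Determining the potential by the leading part of the scattering map}\label{sec:leading}

Near infinity in $\R^n_\zeta$, the 1-cusp vector fields are generated by
\begin{equation}\label{eq:1c}
\la\zeta\ra^{-1}\partial_{\zeta_i},\qquad\la\zeta\ra^{-1}(\zeta_i\partial_{\zeta_j}-\zeta_j\partial_{\zeta_i}).
\end{equation}
For an integer $k\ge0$, the space $H^{k,r}_{\oc}$ consists of those $\phi$ for which $\la\zeta\ra^r\phi$ remains in $L^2$ under up to $k$ of these fields. Other values of $k$ are obtained by interpolation and duality; see \cite[Section~2.2]{Jia}. We normalize so that $H^{0,0}_{\oc}=L^2(\R^n)$, which amounts to regarding profiles as half-densities. The dual of $H^{k,r}_{\oc}$ is $H^{-k,-r}_{\oc}$.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Fix $t_0\in(-T,T)$ and a trajectory $(\gamma(s),\nu(s))$ of $H_p$ with $p=1$ and $\gamma(0)\in B$. Put $t=t_0+hs$. Then $h^2P_1$ and $h^2P_2^*$ have the form required in Lemma~\ref{lem:beam}, with $\hbar=h$ and $q=p(t_0+hs,x,\xi)$. For $|s|\le L$, construct packets for these two operators that start at $(\gamma(-L),\nu(-L))$ and have the same $L^2$-normalized value at $s=-L$. Let $u_1,u_2$ be the exact solutions with that value. They differ from the packets by $O(h^\infty)$ in $L^2$ for $|s|\le L$.

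Since $\frac d{ds}(u_1,u_2)=-ih(fu_1,u_2)$, we have $(u_1,u_2)=1+O(h)$ for $|s|\le L$. The packets concentrate at $\gamma(s)$, so $(fu_1,u_2)=f(t_0,\gamma(s))+o(1)$.

At $s=L$ the packets are outside $B_{R+1}$, and their rays leave $B$ at a linear rate. By non-stationary phase, their free evolutions are $O(h^\infty)$ in $C^\infty$ on $[t_0+hL,T]\times\overline B$. By Duhamel's formula, $u_1$ and $u_2$ agree with these free evolutions up to $O(h^\infty)$ in $L^2$ for $s\ge L$. The same holds for $s\le-L$. Thus the incoming profile of $u_1$ and the outgoing profile of $u_2$ equal, up to $O(h^\infty)$ in $L^2$, functions $\phi_h$ and $\psi_h$ of the form
\[
e^{i(t_h|\zeta|^2-x_h\cdot\zeta)}\,h^{n/4}a_h\big(\sqrt h(\zeta-\nu_h/h)\big).
\]
Here $t_h,x_h$ are bounded, $|\nu_h|\to1$, and $a_h$ is bounded in $\Sch$. Now \eqref{eq:duhamel} gives
\begin{equation}\label{eq:xray}
((S_1-S_2)\phi_h,\psi_h)=-i(2\pi)^nh\Big(\int f(t_0,\gamma(s))\,ds+o(1)\Big).
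\end{equation}

Applying the fields \eqref{eq:1c} repeatedly to the phase $t_h|\zeta|^2-x_h\cdot\zeta$ gives bounded functions. Also $\la\zeta\ra^{-1}\le Ch\la\sqrt h(\zeta-\nu_h/h)\ra^2$. Therefore $\|\psi_h\|_{H^{k',-1}_{\oc}}=O(h)$ for every $k'$. The functions $\phi_h$ are bounded in $L^2$ and tend weakly to $0$, so compactness gives $\|(S_1-S_2)\phi_h\|_{H^{k,1}_{\oc}}\to0$. The left side of \eqref{eq:xray} is thus $o(h)$, and the integral of $f(t_0,\cdot)$ over $\gamma$ vanishes.

The boundary of $(\overline B,g(t))$ is strictly convex. By the injectivity theorems stated in the introduction \cite{Muk,PSU,UV,PSUZ}, $f(t,\cdot)=0$ whenever $g(t)$ satisfies one of the two conditions in the theorem. If this happens for a dense set of $t$, then $f=0$ by continuity.
\end{proof}

\end{document}
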